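\documentclass[runningheads,envcountsame,envcountsect]{llncs}

\usepackage{amsmath,amssymb,enumitem,stmaryrd,tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}
\newcommand{\df}[1]{\emph{\textbf{#1}}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Id}{\mathsf{Id}}
\newcommand{\bF}{\overline{\mathsf{F}}}
\newcommand{\PMET}{\mathsf{BPMet}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{Automatic Continuity of Kantorovich Functors and a Converse to the Quantitative Hennessy-Milner Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
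\titlerunning{Automatic Continuity of Kantorovich Functors}
\institute{}
\maketitle

\begin{abstract}
A quantitative modal logic is characteristic for a behavioural distance if the distance of two states is the supremum of the amounts by which formulas differ on them. For system types given by a functor on pseudometric spaces, Goncharov et al.\ obtain such a logic from three hypotheses: the functor preserves isometries, is locally non-expansive, and has a dense finitary subfunctor. We replace the last two by a condition on cardinalities alone, and prove a converse. Call a functor \emph{density-bounded} if, above some fixed cardinal, it does not increase the least size of a dense subset. We show that a functor preserves isometries and is density-bounded \emph{if and only if} it and all its isometry-preserving coarsenings have characteristic finitary logics in the presence of arbitrary labels. Behind this lies an automatic continuity theorem: an isometry-preserving functor either is continuous for pointwise convergence of maps, or increases arbitrarily large densities exponentially. In the separable case, preservation of isometries and of separability suffices for a characteristic logic with countably many modalities. As an application, every finitary set functor has a continuous metric lifting whose behavioural distance has a characteristic logic and vanishes only on equivalent states. Under local non-expansiveness this is impossible, already for integer-weighted systems.
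\end{abstract}

\section{Introduction}

The Hennessy-Milner theorem~\cite{HM85} says that modal formulas separate non-bisimilar states of finitely branching transition systems. For systems that carry numerical data, bisimilarity gives way to a \emph{behavioural distance}, formulas take real values, and one asks for a \emph{characteristic logic}, in which formulas witness the distance up to any positive error~\cite{BW05}.

Universal coalgebra~\cite{Rut00} poses this question for all system types at once, by representing the system type as a functor. In the two-valued case a single hypothesis on size suffices: every finitary set functor has an expressive finitary logic~\cite{Pat04,Sch08}. In the metric case, Goncharov, Hofmann, Nora, Schr\"oder and Wild~\cite{GHNSW23} show that the distances of a functor can be described by modalities, i.e.\ that the functor is \emph{Kantorovich}, exactly when it preserves isometries. To pass from there to a characteristic logic, they use a theorem of Forster et al.~\cite{FGHNSW23} and two more hypotheses. One is analytic (local non-expansiveness), and the other restricts branching (a dense finitary subfunctor). Both exclude natural examples, such as systems with arbitrary real weights and systems that move along continuous trajectories. This leaves open what the right metric counterpart of finite branching is.

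We show that the counterpart is again a condition on size, and that the required continuity follows from it. Write $\dens X$ for the density of a space~$X$, and call a functor~$\F$ \emph{density-bounded} if there is a cardinal~$\kappa$ such that
\[
  \dens\F X\le\kappa+\dens X\qquad\text{for all spaces }X.
\]
Our results are as follows (see also Figure~\ref{fig:summary}).
\begin{itemize}
\item \emph{Automatic continuity.} A functor that preserves isometries is density-bounded iff it is \emph{tight}, meaning that for every $t\in\F X$ the assignment $f\mapsto\F f(t)$ is uniformly continuous for pointwise convergence (Theorem~\ref{thm:dichotomy}). On separable spaces, preservation of separability implies tightness with no further hypothesis (Theorem~\ref{thm:separable}).
\item \emph{Expressivity.} Every density-bounded functor that preserves isometries has a characteristic finitary logic (Corollary~\ref{cor:hm}). There is a version with countably many modalities for separable systems (Corollary~\ref{cor:hm-sep}).
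\item \emph{The converse.} For every other functor, characteristic finitary logics fail to exist once labels are added, either for the functor itself or for the coarser distance induced by one of its predicate liftings (Theorem~\ref{thm:main}). This determines the largest class of functors that is closed under these constructions and satisfies the Hennessy-Milner theorem (Corollary~\ref{cor:largest}).
\item \emph{Existence of distances.} Every finitary set functor has a tight lifting whose behavioural distance has a characteristic logic and vanishes exactly on behaviourally equivalent states (Theorem~\ref{thm:lifting}). In contrast, for group-weighted and neighbourhood systems, locally non-expansive Kantorovich liftings see nothing beyond the first transition (Proposition~\ref{prop:groups}).
\end{itemize}
We work with symmetric $[0,1]$-valued distances throughout, and make no claims about other quantales. The converse concerns a functor together with its coarsenings. This is unavoidable: total variation distance has a characteristic logic but is not density-bounded (Example~\ref{ex:tv}).

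\begin{figure}[t]
\[
\begin{tikzcd}[cells={nodes={draw=gray}},column sep=11ex,row sep=5ex]
 & \parbox{3.9cm}{\centering locally non-expansive with dense finitary subfunctor}
   \ar[d,Rightarrow,"\text{ Example~\ref{ex:tight}}"] & \\
 \parbox{1.5cm}{\centering density-bounded}
   \ar[r,Leftrightarrow,"\text{Thm.~\ref{thm:dichotomy}}"]
 & \parbox{1.5cm}{\centering tight}
   \ar[r,Leftrightarrow,"\text{Thm.~\ref{thm:main}}"]
 & \parbox{2.7cm}{\centering characteristic logics for all labelled Kantorovich coarsenings}
\end{tikzcd}
\]
\caption{Conditions on a functor that preserves isometries. The vertical implication is strict.}
\label{fig:summary}
\end{figure}

\paragraph*{Related Work}
Coalgebraic behavioural distances go back to metric liftings of set functors~\cite{BBKK18}. Quantitative Hennessy-Milner theorems are available for Kantorovich liftings~\cite{KM18}, lax extensions~\cite{WS22} and functors on metric spaces~\cite{FGHNSW23,WSNKF25}, in fibrational and adjunction-based frameworks~\cite{KKKRH21,BGKMFSW24}, and for comparisons between systems of different types~\cite{GNRSW26}. These are sufficient criteria, in which continuity or approximation properties are assumed or have to be verified for each instance. Our last step, from continuity to expressivity (Theorem~\ref{thm:hm}), adapts the density argument of~\cite{FGHNSW23}. What is new is that continuity is derived from size, and also from expressivity.

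The idea that large supports force a \emph{set} functor to increase cardinalities is due to Koubek~\cite{Kou71}. We count along trees, as he does with almost disjoint families and as is done in the theory of superstability~\cite{She90}. Sets retract onto their non-empty subsets while metric spaces do not, so the rest of the argument is different. Automatic continuity is well known for isometry groups~\cite{Sab19}; we do not use those results. Metrization of functors has also been studied in general topology~\cite{Fed91,BBKZ20}. In particular, Banakh et al.~\cite{BBKZ20} equip functors with finite supports with canonical $\ell^p$-distances, defined as greatest distances subject to Lipschitz constraints. Our lifting obeys a constraint of the same kind but is defined through predicates.

\section{Preliminaries}

We fix notation and recall the framework of~\cite{FGHNSW23,GHNSW23}, specialized to the unit interval. All inequalities refer to the usual order of the reals.

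\subsection{Pseudometric Spaces}

A \df{space} is a non-empty pseudometric space with distances bounded by~$1$, and all distances are denoted by~$d$. Leaving out the empty space has no effect on non-empty coalgebras. Spaces and non-expansive maps form the category $\PMET$. Unless stated otherwise, \emph{maps between spaces are non-expansive} and \emph{functors are endofunctors on} $\PMET$. Products carry the supremum distance, and different summands of a coproduct are at distance~$1$. An \df{isometry} is a map that preserves distances; it need not be injective or surjective. A \df{contraction} is a map that is $c$-Lipschitz for some $c<1$.

We write $\I=[0,1]$ and call the powers $\I^S$ \df{cubes}. Every space~$X$ has an isometry into a cube, namely $x\mapsto d(x,-)\in\I^X$. Cubes have the \df{extension property}~\cite{McS34}: if $e\colon X\to Y$ is an isometry and $f\colon X\to\I^S$ is $c$-Lipschitz, then $f=\bar f\cdot e$ for some $c$-Lipschitz~$\bar f$. Coordinatewise, one takes $\bar f(y)=\min(1,\inf_x(f(x)+c\,d(e(x),y)))$.

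The \df{density} $\dens X$ is the least infinite cardinal that bounds the size of some dense subset of~$X$. It does not increase on passing to a subspace or to a smaller distance. A space is \df{separable} if its density is~$\aleph_0$.

\subsection{Predicate Liftings and Kantorovich Functors}

An $S$-ary \df{predicate lifting} for a functor~$\F$ is a natural transformation $\lambda\colon\PMET(-,\I^S)\to\PMET(\F-,\I)$. It is \df{finitary} if~$S$ is a natural number. By the Yoneda lemma, $\lambda(f)=\hat\lambda\cdot\F f$ for a unique map $\hat\lambda\colon\F\I^S\to\I$, and every such map arises in this way.

A \df{coarsening} of~$\F$ is a functor that has the same underlying sets and functions as~$\F$, and distances that are at most those of~$\F$. A class~$\Lambda$ of predicate liftings determines the coarsening~$\F^\Lambda$ with distance
\[
  d^\Lambda(s,t)=\sup\{\,|\lambda(f)(s)-\lambda(f)(t)|\;:\;\lambda\in\Lambda\text{ $S$-ary},\ f\colon X\to\I^S\,\}
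\]
on $\F X$. We write $\F^\lambda$ for $\F^{\{\lambda\}}$. The functor~$\F$ is \df{$\Lambda$-Kantorovich} if $\F=\F^\Lambda$, and \df{Kantorovich} if this holds for some~$\Lambda$. By the extension property, $\F^\Lambda$ always preserves isometries. Conversely, every functor that preserves isometries is Kantorovich~\cite{GHNSW23}. So the Kantorovich coarsenings of~$\F$ are exactly the functors~$\F^\Lambda$.

A functor is \df{locally non-expansive} if $d(\F f(t),\F g(t))\le\sup_x d(f(x),g(x))$ for all $f,g\colon X\to Y$ and $t\in\F X$. It is \df{$\omega$-bounded} if every element of every $\F X$ lies in the image of $\F A\to\F X$ for some finite subspace $A\subseteq X$. This is the sense in which `finitary subfunctor' was used above. For set functors, the same condition defines \df{finitary} functors. A \df{lifting} of a set functor is a functor on spaces that acts as the given one on underlying sets and functions.

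\subsection{Behavioural Distance and Modal Logic}

An \df{$\F$-coalgebra} is a map $\alpha\colon X\to\F X$, and a \df{morphism} to $\beta\colon Y\to\F Y$ is a map $f\colon X\to Y$ with $\beta\cdot f=\F f\cdot\alpha$. The \df{behavioural distance} of $x,y\in X$ is
\[
  \bd(x,y)=\inf\{\,d(f(x),f(y))\;:\;f\text{ a coalgebra morphism with domain }(X,\alpha)\,\}.
\]
A set~$\Lambda$ of finitary predicate liftings determines a logic $\calL(\Lambda)$ with formulas
\[
  \phi::=0\mid\min(\phi_1,\phi_2)\mid\max(\phi_1,\phi_2)\mid\min(1,u+\phi)\mid|u-\phi|\mid\lambda(\phi_1,\dots,\phi_n),
\]
where $u\in\I$ and $\lambda\in\Lambda$ is $n$-ary. A formula denotes a map $\sem\phi\colon X\to\I$. The propositional connectives act pointwise, and $\sem{\lambda(\phi_1,\dots,\phi_n)}=\lambda(\langle\sem{\phi_1},\dots,\sem{\phi_n}\rangle)\cdot\alpha$. The \df{logical distance} is $\ld(x,y)=\sup_\phi|\sem\phi(x)-\sem\phi(y)|$. Formulas are non-expansive and invariant under coalgebra morphisms, so $\ld\le\bd\le d$. We call $\calL(\Lambda)$ \df{characteristic} if $\ld=\bd$ on all coalgebras, and say that~$\F$ \df{has a characteristic logic} if this holds for some set~$\Lambda$ of finitary predicate liftings.

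\section{Tight Functors}\label{sec:tight}

The following property will connect size with logic. It says that an element depends, up to a small error, on the approximate positions of finitely many points. The name is borrowed from tight measures.

\begin{defn}
An element $t\in\F X$ is \df{tight} if for every $\eps>0$ there are a finite set $A\subseteq X$ and $\delta>0$ such that, for all spaces~$Y$ and all maps $f,g\colon X\to Y$,
\[
  d(f(a),g(a))\le\delta\text{ for all }a\in A\quad\Longrightarrow\quad d(\F f(t),\F g(t))\le\eps.
\]
The functor~$\F$ is \df{tight} if all elements of all spaces $\F X$ are tight.
\end{defn}

\begin{example}\label{ex:tight}
The concrete functors below all preserve isometries.
\begin{enumerate}[wide]
\item\label{it:old} Every locally non-expansive functor with a dense $\omega$-bounded subfunctor is tight. Indeed, if~$t$ is within $\eps/3$ of the image of $\F A$ for a finite~$A$, then~$A$ and $\delta=\eps/3$ are as required. This covers the Hausdorff distance on totally bounded subsets and the Kantorovich distance on finitely supported distributions.
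\item Lists, with the truncated sum of the componentwise distances (and distance~$1$ between different lengths), form a tight functor that is not locally non-expansive. The same holds for finitely supported weight functions $X\to\mathbb R$ with
\[\textstyle d(s,t)=\min\bigl(1,\sup_{f\colon X\to\I}|\sum_x(s(x)-t(x))f(x)|\bigr).\]
\item The trajectory functor $\PMET(\I,-)$, with the supremum distance, is tight because trajectories have totally bounded images. It has no dense $\omega$-bounded subfunctor, since a trajectory in~$\I$ with finite image is constant.
\item\label{it:nontight} The stream functor $(-)^\omega$ is not tight. Neither is the lifting of the identity functor that replaces~$d$ by $\lceil d\rceil$, although it is $\omega$-bounded.
\end{enumerate}
\end{example}

Tight Kantorovich functors are controlled by their values on finite-dimensional cubes. Put $\kappa_\F=\sup_{n<\omega}\dens\F\I^n$. Choose dense sets $D_n\subseteq\F\I^n$ of size at most~$\kappa_\F$, and let~$\Lambda_\F$ consist of the $n$-ary predicate liftings
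\[
  \lambda_u(f)(t)=d(\F f(t),u)\qquad(n<\omega,\ u\in D_n).
\]

\begin{proposition}\label{prop:cubes}
Let\/~$\F$ preserve isometries, and let all elements of\/ $\F X$ be tight. Then $d=d^{\Lambda_\F}$ on $\F X$, and $\dens\F X\le\kappa_\F+\dens X$.
\end{proposition}

We now reverse the second conclusion.

\subsection{Functors That Preserve Separability}

\begin{theorem}\label{thm:separable}
Let\/~$\F$ be any functor that sends separable spaces to separable spaces. If~$X$ is separable, then every element of\/ $\F X$ is tight.
\end{theorem}

The proof places one copy of~$X$ at each branch of the infinite binary tree. The later two branches split, the more closely their copies are glued, and along more points. The resulting space~$Z$ is separable. On the other hand, two maps out of~$X$ that nearly agree at the gluing points of two given copies extend to a single map out of~$Z$. So the copies of a non-tight element form an uncountable, uniformly separated subset of~$\F Z$.

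\subsection{Density-Bounded Functors}

\begin{defn}
A functor~$\F$ is \df{density-bounded} if there is a cardinal~$\kappa$ such that $\dens\F X\le\kappa+\dens X$ for all spaces~$X$.
\end{defn}

The cardinal~$\kappa$ leaves room for arbitrary sets of labels or weights. The condition does not mention the action of~$\F$ on maps, and we do not assume that~$\F$ is accessible.

\begin{theorem}[Automatic continuity]\label{thm:dichotomy}
Let\/~$\F$ preserve isometries.
\begin{enumerate}
\item If\/~$\F$ is tight, then $\dens\F X\le\kappa_\F+\dens X$ for all~$X$.
\item If\/~$\F$ is not tight, then for arbitrarily large cardinals~$\mu$ there is a space~$Z$ with $\dens Z\le\mu$ and $\dens\F Z\ge2^\mu$.
\end{enumerate}
In particular, $\F$ is density-bounded iff it is tight.
\end{theorem}

Trees only detect discontinuity along well-ordered chains, whereas tightness is continuity along the directed set of all pairs $(A,\delta)$. To close this gap, we measure how far $\F f(t)$ can move when each value $f(x)$ may move by $w(x)$. For slowly varying functions~$w$ this quantity satisfies a form of subadditivity, which lets us pass from chains to directed sets.

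\section{Expressivity of Quantitative Coalgebraic Logics}\label{sec:hm}

\begin{defn}
An $n$-ary predicate lifting~$\lambda$ is \df{continuous at~$X$} if, for every $t\in\F X$, the function $f\mapsto\lambda(f)(t)$ is continuous on $\PMET(X,\I^n)$ with the topology of pointwise convergence. It is \df{continuous} if it is continuous at every space.
\end{defn}

If all elements of $\F X$ are tight, then every finitary predicate lifting is continuous at~$X$, since $\lambda(f)=\hat\lambda\cdot\F f$.

\begin{theorem}\label{thm:hm}
If\/~$\F$ is $\Lambda$-Kantorovich for a set~$\Lambda$ of continuous finitary predicate liftings, then $\calL(\Lambda)$ is characteristic.
\end{theorem}

By automatic continuity, we obtain Hennessy-Milner theorems with no continuity hypothesis.

\begin{corollary}\label{cor:hm}
Let\/~$\F$ be density-bounded and preserve isometries. Then $\calL(\Lambda_\F)$ is characteristic. So is $\calL(\Lambda)$ for every set~$\Lambda$ of finitary predicate liftings such that\/~$\F$ is $\Lambda$-Kantorovich.
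\end{corollary}

\begin{corollary}\label{cor:hm-sep}
Let\/~$\F$ preserve isometries and separability. Then~$\Lambda_\F$ is countable, and the logical distance of $\calL(\Lambda_\F)$ equals behavioural distance on every coalgebra with separable state space.
\end{corollary}

By Example~\ref{ex:tight}(\ref{it:old}), Corollary~\ref{cor:hm} contains the real-valued expressivity result of~\cite{GHNSW23}. The reach of Theorem~\ref{thm:hm} can also be described in terms of size.

\begin{proposition}\label{prop:sup}
A functor is $\Lambda$-Kantorovich for some set~$\Lambda$ of continuous finitary predicate liftings iff its distance is the supremum of the distances of its density-bounded Kantorovich coarsenings.
\end{proposition}

\begin{example}\label{ex:tv}
For $k\ge1$, let $\T_kX$ be the set of finitely supported distributions on~$X$, with the Kantorovich distance computed from $\min(1,k\,d)$. Each~$\T_k$ is tight and preserves isometries. The supremum of these distances is the total variation distance, taken after identifying points at distance~$0$. It defines a functor~$\T$ that is not tight, as Dirac distributions show. By Proposition~\ref{prop:sup} and Theorem~\ref{thm:hm}, the functors $C\times\T$ and $\T+C\times\Id$ nevertheless have characteristic logics, for every space~$C$.
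\end{example}

\section{A Converse to the Hennessy-Milner Theorem}\label{sec:converse}

A functor can have a characteristic logic for trivial reasons. For instance, all states are equivalent if $\F1=1$. A converse therefore has to allow observations. For a space~$C$ of labels, put
\[
  \F_C=\F+C\times\Id.
\]
A state of an $\F_C$-coalgebra either branches according to~$\F$, or outputs a label and moves to a single successor. A logic for~$\F_C$ may use all finitary predicate liftings of~$\F_C$, including discontinuous ones.

\begin{proposition}\label{prop:test}
Suppose that\/ $\F_C$ has a characteristic logic for every space~$C$. Then\/~$\F$ preserves isometries, and for every space~$Y$ and all $s_0,s_1\in\F Y$,
\begin{equation}\label{eq:contr}
  d(s_0,s_1)=\sup\{\,d(\F f(s_0),\F f(s_1))\;:\;n<\omega,\ f\colon Y\to\I^n\text{ a contraction}\,\}.
\end{equation}
\end{proposition}

\begin{example}
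Let~$\G$ be the lifting of the identity functor that keeps the distances~$0$ and~$1$ and replaces all others by~$1/2$. It is a Kantorovich coarsening of the second functor in Example~\ref{ex:tight}(\ref{it:nontight}). Equation~\eqref{eq:contr} fails for two points at distance~$1$, so some~$\G_C$ has no characteristic logic.
\end{example}

Our main result shows that every functor that is not tight hides a failure of this kind.

\begin{theorem}\label{thm:main}
For every functor\/~$\F$, the following are equivalent.
\begin{enumerate}
\item\label{m:size} $\F$ preserves isometries and is density-bounded.
\item\label{m:tight} $\F$ preserves isometries and is tight.
\item\label{m:all} $\G_C$ has a characteristic logic whenever~$C$ is a space and\/~$\G$ is\/~$\F$ or a Kantorovich coarsening of\/~$\F$.
\item\label{m:single} $\G_C$ has a characteristic logic whenever~$C$ is a space and\/~$\G$ is\/~$\F$ or\/ $\F^\lambda$ for a single predicate lifting~$\lambda$ of any arity.
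\end{enumerate}
\end{theorem}

To get from~(\ref{m:single}) to~(\ref{m:tight}), we place two copies of a given element~$t$ far apart in a cube, and take a predicate lifting that recognizes these two copies. By~\eqref{eq:contr}, a contraction through a finite-dimensional cube reproduces both copies approximately. It has to move one of them off its original position. So~$t$ has two nearly equal representations at positive distance from each other, one of them on a totally bounded set. This forces~$t$ to be tight.

\begin{corollary}\label{cor:largest}
The class of density-bounded Kantorovich functors contains the constant functors and the identity. It is closed under composition, finite products, coproducts, subfunctors with the induced distance, and Kantorovich coarsenings. It is the largest class that is closed under Kantorovich coarsenings and the operations $\F\mapsto\F_C$ and whose members all have characteristic logics.
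\end{corollary}

\section{Liftings of Finitary Set Functors}\label{sec:set}

Let~$\bF$ be a lifting of a set functor~$\F$. An $\F$-coalgebra becomes an $\bF$-coalgebra when distinct states are put at distance~$1$, and so acquires a behavioural distance. Two states are \df{behaviourally equivalent} if some morphism of $\F$-coalgebras identifies them. A useful distance should vanish on such pairs only. Local non-expansiveness can make this impossible.

\begin{proposition}\label{prop:groups}
Let\/~$\F$ be a set functor that factors through abelian groups, and let\/~$\bF$ be a locally non-expansive lifting that preserves isometries. Then in every $\F$-coalgebra $(X,\alpha)$, we have $\bd(x,y)=0$ as soon as $\alpha(x)$ and $\alpha(y)$ have the same image in\/ $\F1$.
\end{proposition}

This applies to systems with integer or real weights. It also applies to the neighbourhood functor and its finitary part, with symmetric difference as the group operation. Tight liftings meet no such obstacle. For $\tau\in[0,1]^m$, let $\rho_\tau\colon[0,1]\to\{0,\dots,m\}$ be the function that sends~$r$ to the number of indices~$i$ with $\tau_i<r$. For a finitary set functor~$\F$, a space~$X$ and $s,t\in\F X$, put
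\begin{equation}\label{eq:lifting}
  d(s,t)=\sup_{m\ge1}\ \sup_{f\colon X\to\I}\ \frac1m\Pr_\tau\bigl[\F(\rho_\tau\cdot f)(s)\ne\F(\rho_\tau\cdot f)(t)\bigr],
\end{equation}
where~$\tau$ is uniformly distributed on $[0,1]^m$.

\begin{theorem}\label{thm:lifting}
For every finitary set functor\/~$\F$, equation~\eqref{eq:lifting} defines a tight lifting\/~$\bF$ that preserves isometries. The logic of all unary predicate liftings for\/~$\bF$ is characteristic. Two states of an $\F$-coalgebra have behavioural distance~$0$ iff they are behaviourally equivalent.
\end{theorem}

\section{Conclusions and Future Work}

For functors on pseudometric spaces that preserve isometries, three conditions of different kinds coincide: a bound on densities, continuity for pointwise convergence, and the existence of characteristic finitary logics for all labelled Kantorovich coarsenings. Density-boundedness thus plays the role of finite branching, and it accounts for both side conditions in~\cite{GHNSW23}. The resulting class is large enough to provide every finitary set functor with a behavioural distance that detects inequivalence.

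Two questions remain open. Our proofs use convex combinations in cubes and the symmetry of distances, and we do not know whether Theorems~\ref{thm:dichotomy} and~\ref{thm:main} hold for hemimetrics or over other quantales. Also, automatic continuity gives no modulus of continuity. It would be useful to derive one from bounds on covering numbers, since this should lead to bounds on the size of distinguishing formulas.

\clearpage
\appendix
\section{Appendix: Omitted Proofs and Details}

\subsection{Proof of Proposition~\ref{prop:cubes}}

Fix an isometry $e\colon X\to Q$ into a cube, and a dense set $E\subseteq X$ of size at most $\dens X$. For a non-empty finite $B\subseteq E$, let $j_B\colon X\to\I^B$ send~$x$ to $(d(x,b))_{b\in B}$. Its restriction to~$B$ is an isometry. By the extension property, there is $k_B\colon\I^B\to Q$ such that $k_B\cdot j_B$ agrees with~$e$ on~$B$.

Let $t\in\F X$ and $\eps>0$, and take $A,\delta$ from the definition of tightness. If every point of~$A$ is within $\delta/2$ of~$B$, then~$e$ and $k_B\cdot j_B$ differ by at most~$\delta$ on~$A$. Hence, for all sufficiently large~$B$,
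\begin{equation}\label{eq:approx}
  d\bigl(\F e(t),\F k_B(\F j_B(t))\bigr)\le\eps.
\end{equation}
So the isometry $\F e$ maps $\F X$ into the closure of $\bigcup_B\F k_B[\F\I^B]$. This closure has density at most $\kappa_\F+\dens X$, which proves the second claim.

Given $s,t\in\F X$, choose~$B$ so that~\eqref{eq:approx} holds for both. Then
\[
  d(s,t)=d(\F e(s),\F e(t))\le d(\F j_B(s),\F j_B(t))+2\eps.
\]
Identify~$B$ with a number~$n$, and choose $u\in D_n$ within~$\eps$ of $\F j_B(s)$. Then $\lambda_u(j_B)(t)-\lambda_u(j_B)(s)\ge d(s,t)-4\eps$, which proves the first claim. \qed

\subsection{Proof of Theorem~\ref{thm:separable}}

For maps $f,g\colon X\to Y$ and an arbitrary function $v\colon X\to[0,\infty)$, we write $d(f,g)\le v$ if $d(f(x),g(x))\le v(x)$ for all~$x$. The \df{oscillation} of $t\in\F X$ under~$v$ is
\[
  \osc_t(v)=\sup\{\,d(\F f(t),\F g(t))\;:\;Y\text{ a space},\ f,g\colon X\to Y,\ d(f,g)\le v\,\}.
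\]
It is monotone in~$v$. We regard numbers as constant functions. A \df{null chain} is a pointwise non-increasing family $(v_\xi)_{\xi<\theta}$ of such functions with pointwise infimum~$0$, indexed by an infinite regular cardinal~$\theta$.

\begin{lemma}\label{lem:tree}
Let\/~$\F$ be any functor, $t\in\F X$ and $\eps>0$. Let $(v_\xi)_{\xi<\theta}$ be a null chain with $\osc_t(v_\xi)>\eps$ for all~$\xi$. Then for every cardinal $\mu\ge2$ there is a space~$Z$ with $\dens Z\le\mu^{<\theta}+\dens X$ and $\dens\F Z\ge\mu^\theta$.
\end{lemma}

\begin{proof}
For $\xi<\theta$ put
\[
  d_\xi(x,y)=\min\Bigl(1,\ \inf_{z\in X}\bigl(d(x,z)+v_\xi(z)+d(z,y)\bigr)\Bigr),
\]
and put $d_\theta=d$. These functions are symmetric and non-increasing in $\xi\le\theta$, and they satisfy $d_\xi(x,y')\le d_\xi(x,y)+d(y,y')$.

For sequences $a,b\colon\theta\to\mu$, let $\Delta(a,b)$ be the first position where they differ, or~$\theta$ if $a=b$. Let~$Z$ consist of all pairs $(a,x)$ with $a\colon\theta\to\mu$ and $x\in X$, and put
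\[
  d((a,x),(b,y))=d_{\Delta(a,b)}(x,y).
\]
To check the triangle inequality, take $(a,x),(b,y),(c,z)$. By symmetry we may assume $\xi:=\Delta(a,b)\le\Delta(b,c)$. Then $\Delta(a,c)\ge\xi$, so
\[
  d_{\Delta(a,c)}(x,z)\le d_\xi(x,z)\le d_\xi(x,y)+d(y,z)\le d_\xi(x,y)+d_{\Delta(b,c)}(y,z).
\]

If~$a'$ agrees with~$a$ below~$\xi$ and is~$0$ from~$\xi$ on, then $d((a,x),(a',x))\le v_\xi(x)$. Since $v_\xi(x)$ tends to~$0$, the pairs of an eventually zero sequence and a point from a dense subset of~$X$ are dense in~$Z$. This gives the bound on $\dens Z$.

Let $i_a\colon X\to Z$ send~$x$ to $(a,x)$. It remains to show that $d(\F i_a(t),\F i_b(t))>\eps$ whenever $a\ne b$. Put $\xi=\Delta(a,b)$, and choose $f,g\colon X\to Y$ with $d(f,g)\le v_\xi$ and $d(\F f(t),\F g(t))>\eps$. Define $k\colon Z\to Y$ by
\[
  k(c,x)=\begin{cases}f(x)&\text{if }\Delta(a,c)>\xi,\\ g(x)&\text{otherwise.}\end{cases}
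\]
On two points that fall under the same case, $k$ is non-expansive because every~$d_\zeta$ dominates~$d$. If $(c,x)$ falls under the first case and $(c',y)$ under the second, then $\Delta(c,c')\le\xi$, so
\[
  d(f(x),g(y))\le d_\xi(x,y)\le d((c,x),(c',y)).
\]
Thus~$k$ is non-expansive, with $k\cdot i_a=f$ and $k\cdot i_b=g$. Applying $\F k$ gives $d(\F i_a(t),\F i_b(t))\ge d(\F f(t),\F g(t))>\eps$. \qed
\end{proof}

Now let $x_0,x_1,\dots$ be dense in~$X$, and put $A_n=\{x_0,\dots,x_n\}$. The functions $v_n=2^{-n}+2d(-,A_n)$ form a null chain. Maps $f,g$ that differ by at most $2^{-n}$ on~$A_n$ satisfy $d(f,g)\le v_n$. So if $t\in\F X$ is not tight, there is $\eps>0$ with $\osc_t(v_n)>\eps$ for all~$n$. Lemma~\ref{lem:tree}, with $\theta=\omega$ and $\mu=2$, then gives a separable~$Z$ for which $\F Z$ is not separable. \qed

\subsection{Proof of Theorem~\ref{thm:dichotomy}}

The next two lemmas will also be used for Theorem~\ref{thm:main}.

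\begin{lemma}\label{lem:clip}
Let $0\le\eta<1$. Let $f,g\colon X\to\I^S$ be maps, where~$f$ is $(1-\eta)$-Lipschitz, and let $w\colon X\to[0,\infty)$ be $\eta$-Lipschitz. Then there is a map $g'\colon X\to\I^S$ such that $d(f,g')\le w$ and, for all~$x$,
\[
  d(g'(x),g(x))\le\max\bigl(0,\,d(f(x),g(x))-w(x)\bigr).
\]
\end{lemma}

\begin{proof}
In each coordinate put $g'=\max(f-w,\min(g,f+w))$. This is non-expansive because $f-w$, $g$ and $f+w$ are. Its value at~$x$ is the point of $[f(x)-w(x),f(x)+w(x)]$ nearest to $g(x)$. This point lies between $f(x)$ and $g(x)$, hence in~$\I$, and satisfies both bounds. \qed
\end{proof}

For $0<\eta<1$, let $\osc^\eta_t(w)$ be defined like $\osc_t(w)$, but with~$Y$ restricted to cubes and~$f$ restricted to $(1-\eta)$-Lipschitz maps. The map~$g$ is still only required to be non-expansive. For a non-empty finite $A\subseteq X$ and $\delta>0$ put
\[
  w^\eta_{A,\delta}=\delta+\tfrac\eta6\,d(-,A).
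\]

\begin{lemma}\label{lem:criterion}
Let\/~$\F$ preserve isometries. An element $t\in\F X$ is tight provided that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\inf_{\delta>0}\osc_t(\delta)=0$, and
\item $\inf_{A,\delta}\osc^\eta_t(w^\eta_{A,\delta})=0$ for every $\eta\in(0,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eps>0$. Choose $\eta\in(0,1)$ with $\osc_t(\eta)\le\eps$, then an integer $k\ge12/\eta$, and then $A,\delta$ with $\osc^\eta_t(w^\eta_{A,\delta})\le\eps/k$.

Let $f,g\colon X\to Y$ differ by at most~$\delta$ on~$A$, so that $d(f,g)\le\delta+2d(-,A)$. Since~$\F$ preserves isometries, we may assume that~$Y$ is a cube. The maps
\[
  f_i=(1-\eta)\bigl((1-\tfrac ik)f+\tfrac ik\,g\bigr)\qquad(0\le i\le k)
\]
are $(1-\eta)$-Lipschitz. They satisfy $d(f,f_0)\le\eta$, $d(f_i,f_{i+1})\le w^\eta_{A,\delta}$ and $d(f_k,g)\le\eta$. Therefore $d(\F f(t),\F g(t))\le\eps+k\cdot\eps/k+\eps=3\eps$. \qed
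\end{proof}

\begin{lemma}\label{lem:chains}
Let\/~$\F$ preserve isometries, and let $t\in\F X$. If $\inf_\xi\osc_t(v_\xi)=0$ for every null chain $(v_\xi)$, then~$t$ is tight.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:criterion}. Condition~(a) follows from the null chain of constants~$2^{-n}$. For~(b), fix~$\eta$. Let~$W$ be the set of $\eta$-Lipschitz functions $X\to[0,\infty)$, which is closed under non-empty pointwise infima. Let~$N$ be the restriction of $\osc^\eta_t$ to~$W$. It is monotone, and $N(0)=0$.

For $w\le w'$ in~$W$ we have
\begin{equation}\label{eq:subadd}
  N(w')\le N(w)+\osc_t(w'-w).
\end{equation}
Indeed, let $f,g$ be as in the definition of $N(w')$. Lemma~\ref{lem:clip} gives~$g'$ with $d(f,g')\le w$ and $d(g',g)\le w'-w$, and we apply the triangle inequality through $\F g'(t)$.

It follows that~$N$ preserves the infimum~$w$ of every non-empty, non-increasing, ordinal-indexed family $(w_\xi)$ in~$W$. This is trivial if the family has a last member. Otherwise pass to a cofinal subfamily of regular length. Then $(w_\xi-w)$ is a null chain, and~\eqref{eq:subadd} gives $\inf_\xi N(w_\xi)=N(w)$.

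Next, $N$ preserves the infimum of every downward directed set $D\subseteq W$. We argue by induction on~$|D|$. A finite directed set has a least element. By Iwamura's lemma (see~\cite{Mar76}), an infinite directed set is the union of an increasing well-ordered chain of directed subsets~$D_\xi$ of smaller cardinality. The previous paragraph and the induction hypothesis give
\[
  N(\inf D)=\inf_\xi N(\inf D_\xi)=\inf_\xi\inf_{w\in D_\xi}N(w)=\inf_{w\in D}N(w).
\]
The functions $w^\eta_{A,\delta}$ form a downward directed subset of~$W$ with infimum~$0$. This proves~(b). \qed
\end{proof}

The first part of the theorem is contained in Proposition~\ref{prop:cubes}. For the second, suppose that $t\in\F X$ is not tight. By Lemma~\ref{lem:chains}, there are a null chain $(v_\xi)_{\xi<\theta}$ and $\eps>0$ as in Lemma~\ref{lem:tree}. There are arbitrarily large strong limit cardinals $\mu>\theta+\dens X$ of cofinality~$\theta$, and these satisfy $\mu^{<\theta}=\mu$ and $\mu^\theta=2^\mu$~\cite[Chapter~5]{Jec03}. For each of them, Lemma~\ref{lem:tree} gives the required space. \qed

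\subsection{Proof of Theorem~\ref{thm:hm} and Corollaries~\ref{cor:hm} and~\ref{cor:hm-sep}}

Let~$\Lambda$ be a set of finitary predicate liftings and $(X,\alpha)$ a coalgebra. Let~$L$ be the set~$X$ with the distance~$\ld$, and let $q\colon X\to L$ be the identity function. Every formula denotes a map $L\to\I$. The first lemma is the usual lattice approximation argument.

\begin{lemma}\label{lem:dense}
The maps $\sem\phi$ are dense in $\PMET(L,\I)$ for pointwise convergence.
\end{lemma}

\begin{proof}
The connectives express $1-\phi$, and hence every shift of~$\phi$ by a real constant, truncated to~$\I$. Let $f\colon L\to\I$ be a map, $A\subseteq L$ non-empty and finite, and $\delta>0$. For $a,b\in A$ choose a formula~$\phi$ with $\sem\phi(a)-\sem\phi(b)\ge\ld(a,b)-\delta$. Shift it to obtain~$\psi_{ab}$ with $\sem{\psi_{ab}}(a)=f(a)$. Then
\[
  \sem{\psi_{ab}}(b)\le\max(0,f(a)-\ld(a,b)+\delta)\le f(b)+\delta.
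\]
So $\psi=\max_{a\in A}\min_{b\in A}\psi_{ab}$ satisfies $f\le\sem\psi\le f+\delta$ on~$A$. \qed
\end{proof}

\begin{lemma}\label{lem:local}
Suppose that $d=d^\Lambda$ on $\F L$ and that all members of~$\Lambda$ are continuous at~$L$. Then $\beta=\F q\cdot\alpha$ is non-expansive as a function $L\to\F L$, and $\ld=\bd$ on~$X$.
\end{lemma}

\begin{proof}
Let $x,y\in L$, and let $\lambda\in\Lambda$ be $n$-ary. Consider the maps $f\colon L\to\I^n$ that satisfy
\[
  |\lambda(f)(\beta(x))-\lambda(f)(\beta(y))|\le\ld(x,y).
\]
By continuity they form a closed set. This set contains every tuple $f=\langle\sem{\phi_1},\dots,\sem{\phi_n}\rangle$, since then $\lambda(f)\cdot\beta=\sem{\lambda(\phi_1,\dots,\phi_n)}$ by naturality. By Lemma~\ref{lem:dense}, it contains all maps. Taking the supremum over~$\lambda$ and~$f$ gives $d(\beta(x),\beta(y))\le\ld(x,y)$. Thus~$q$ is a coalgebra morphism to $(L,\beta)$, and so $\bd\le\ld$. \qed
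\end{proof}

Theorem~\ref{thm:hm} is immediate from Lemma~\ref{lem:local}. In Corollary~\ref{cor:hm}, the functor is tight by Theorem~\ref{thm:dichotomy}. So all its finitary predicate liftings are continuous, and it is $\Lambda_\F$-Kantorovich by Proposition~\ref{prop:cubes}. In Corollary~\ref{cor:hm-sep} we have $\kappa_\F=\aleph_0$. If~$X$ is separable then so is~$L$, and all elements of $\F L$ are tight by Theorem~\ref{thm:separable}. By Proposition~\ref{prop:cubes}, Lemma~\ref{lem:local} applies to~$\Lambda_\F$. \qed

\subsection{Proof of Proposition~\ref{prop:sup}}

For the forward direction, it suffices to show that $\F^\lambda$ is tight when~$\lambda$ is continuous and $n$-ary. Let $t\in\F X$ and $\eps>0$. The set $\PMET(X,\I^n)$ is closed in $(\I^n)^X$ with the product topology, hence compact. So $f\mapsto\lambda(f)(t)$ is uniformly continuous: there are $A,\delta$ such that it varies by at most~$\eps$ between maps that differ by at most~$\delta$ on~$A$. Suppose that $g,g'\colon X\to Y$ differ by at most~$\delta$ on~$A$. Then so do $f\cdot g$ and $f\cdot g'$, for every $f\colon Y\to\I^n$. By naturality, $\F g(t)$ and $\F g'(t)$ have distance at most~$\eps$ in $\F^\lambda Y$.

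Conversely, let~$\Lambda$ be the set of all continuous finitary predicate liftings for~$\F$, and let~$\G$ be a density-bounded Kantorovich coarsening. Then~$\G$ is tight. The members of~$\Lambda_\G$ are therefore continuous, and they are also predicate liftings for~$\F$. By Proposition~\ref{prop:cubes}, $d^\Lambda$ dominates the distance of~$\G$. Taking the supremum over~$\G$ gives $d^\Lambda=d$. \qed

\subsection{Proof of Proposition~\ref{prop:test}}

Fix~$Y$ and $s_0,s_1\in\F Y$. We use two $\F_C$-coalgebras $(W,\alpha)$. In each, $W$ has a summand $\iota\colon Y\to W$ and two one-point summands $p_0,p_1$, with $\alpha(p_i)=\F\iota(s_i)$. Two observations apply to both. First, every coalgebra morphism $f\colon(W,\alpha)\to(W',\beta)$ satisfies
\begin{equation}\label{eq:lower}
  d(f(p_0),f(p_1))\ge d\bigl(\F(f\cdot\iota)(s_0),\F(f\cdot\iota)(s_1)\bigr),
\end{equation}
because~$\beta$ is non-expansive. Second, for any set of finitary modalities,
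\begin{equation}\label{eq:upper}
  \ld(p_0,p_1)\le\sup_g d\bigl(\F(g\cdot\iota)(s_0),\F(g\cdot\iota)(s_1)\bigr),
\end{equation}
where~$g$ ranges over finite tuples $\langle\sem{\phi_1},\dots,\sem{\phi_k}\rangle$. This follows by induction on formulas: the propositional connectives are non-expansive, and the value of $\lambda(\phi_1,\dots,\phi_k)$ at~$p_i$ is $\hat\lambda(\F(g\cdot\iota)(s_i))$.

\paragraph{Preservation of isometries.}
Take $C=Y$ and $W=Y+\{p_0\}+\{p_1\}$, with $\alpha(\iota(y))=(y,\iota(y))$. Let $f\colon(W,\alpha)\to(W',\beta)$ be a morphism. Compose~$\beta$ with a map $\F W'+Y\times W'\to Y$ that is constant on the first summand and is the projection on the second. The result is a left inverse of $f\cdot\iota$. Hence~\eqref{eq:lower} gives $\bd(p_0,p_1)\ge d(s_0,s_1)$.

If $e\colon Y\to Y'$ is an isometry, then every $g\cdot\iota$ in~\eqref{eq:upper} factors through~$e$, by the extension property. So $\ld(p_0,p_1)\le d(\F e(s_0),\F e(s_1))$. For a characteristic logic, the two bounds show that $\F e$ preserves the distance of~$s_0$ and~$s_1$.

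\paragraph{Equation~\eqref{eq:contr}.}
Put $c_n=1-2^{-n}$. Let~$C$ be the coproduct of the spaces $(Y,c_nd)$ for $n<\omega$, with points written $(y,n)$. Let~$W$ be the coproduct of $\{p_0\}$, $\{p_1\}$ and copies $\iota_n\colon Y\to W$ of~$Y$ for $n<\omega$, with $\iota=\iota_0$. Put
\[
  \alpha(\iota_n(y))=\bigl((y,n),\iota_{n+1}(y)\bigr).
\]
This is non-expansive. Every coalgebra morphism~$f$ out of~$W$ satisfies
\[
  d(f\iota_n(y),f\iota_n(y'))\ge\max\bigl(c_nd(y,y'),\ d(f\iota_{n+1}(y),f\iota_{n+1}(y'))\bigr).
\]
As $c_n\to1$, the map $f\cdot\iota_0$ is an isometry. Since~$\F$ preserves isometries, \eqref{eq:lower} gives $\bd(p_0,p_1)\ge d(s_0,s_1)$.

On the other hand, $\sem\phi\cdot\iota_n$ is a contraction for all~$\phi$ and~$n$, by induction on~$\phi$. The propositional cases are clear. If $\phi=\lambda(\phi_1,\dots,\phi_k)$ and $g=\langle\sem{\phi_1},\dots,\sem{\phi_k}\rangle$, then $\sem\phi(\iota_n(y))=\hat\lambda((y,n),g\iota_{n+1}(y))$. Its Lipschitz constant in~$y$ is at most the maximum of~$c_n$ and the Lipschitz constants of the finitely many contractions $\sem{\phi_j}\cdot\iota_{n+1}$.

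So by~\eqref{eq:upper}, $\ld(p_0,p_1)$ is at most the right-hand side of~\eqref{eq:contr}. For a characteristic logic, this proves `$\le$' in~\eqref{eq:contr}. The other inequality holds because each $\F f$ is non-expansive. \qed

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:largest}}

Conditions~(\ref{m:size}) and~(\ref{m:tight}) are equivalent by Theorem~\ref{thm:dichotomy}. Under~(\ref{m:size}), each functor~$\G_C$ in~(\ref{m:all}) is density-bounded and preserves isometries, so Corollary~\ref{cor:hm} gives~(\ref{m:all}). Clearly~(\ref{m:all}) implies~(\ref{m:single}).

Assume~(\ref{m:single}). By Proposition~\ref{prop:test}, $\F$ preserves isometries. Let $t\in\F X$; we show that~$t$ is tight. Put $Y=X+X$, with injections $\iota_0,\iota_1$, and let $s_i=\F\iota_i(t)$ and $r=d(s_0,s_1)/2$. Any two maps $f,g$ from~$X$ to a common space combine to a map out of~$Y$, so $d(\F f(t),\F g(t))\le2r$. We may therefore assume $r>0$.

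\paragraph{Step 1: a predicate lifting that recognizes $s_0$ and $s_1$.}
Choose an isometry $j\colon Y\to Q$ into a cube. Put $e_i=j\cdot\iota_i$ and $u_i=\F e_i(t)$, so that $d(u_0,u_1)=2r\le1$. Writing $a^+=\max(a,0)$, define $\hat\lambda\colon\F Q\to\I$ by
\[
  \hat\lambda(u)=\tfrac12+(r-d(u,u_0))^+-(r-d(u,u_1))^+.
\]
This is non-expansive. Indeed, the open balls of radius~$r$ around~$u_0$ and~$u_1$ are disjoint. If~$u$ lies in the first and~$u'$ in the second, then
\[
  0\le\hat\lambda(u)-\hat\lambda(u')=2r-d(u,u_0)-d(u',u_1)\le d(u,u').
\]
For a pair that does not meet both balls, one of the two non-constant terms vanishes at both points.

Let~$\lambda$ be the corresponding predicate lifting. The map~$j$ shows that~$s_0$ and~$s_1$ still have distance~$2r$ in $\F^\lambda Y$.

\paragraph{Step 2: moving $t$ off its position.}
Let $0<\eps<r$. Apply Proposition~\ref{prop:test} to~$\F^\lambda$ and unfold the distance on $\F^\lambda\I^n$. This gives a contraction $f\colon Y\to\I^n$ and a map $k\colon\I^n\to Q$ such that
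\[
  |\hat\lambda(\F(k\cdot f)(s_0))-\hat\lambda(\F(k\cdot f)(s_1))|>2r-\eps.
\]
Since $|\hat\lambda-\frac12|\le r$, one of the two values exceeds $\frac12+r-\eps$, and the other is below $\frac12-r+\eps$. So we can name the two maps $k\cdot f\cdot\iota_0$ and $k\cdot f\cdot\iota_1$ as $h_0,h_1$, in a suitable order, such that
\[
  d(\F h_i(t),\F e_i(t))<\eps\qquad(i=0,1).
\]
Let $c\in(0,1)$ be a Lipschitz constant for~$f$. Both~$h_i$ are $c$-Lipschitz. Their images are totally bounded, because they factor through~$\I^n$. For all $x,x',y,y'\in X$,
\[
  1=d(e_0(x),e_1(y))\le d(e_0(x),h_0(x'))+c+d(h_1(y'),e_1(y)).
\]
Hence, for at least one~$i$, the sets $e_i[X]$ and $h_i[X]$ are at distance at least $\gamma:=(1-c)/2>0$. Fix such an~$i$, and write $e=e_i$, $h=h_i$, $K=h[X]$ and $\sigma(x)=d(e(x),K)$. Then~$e$ is an isometry, $K$ is totally bounded, and
\begin{equation}\label{eq:off}
  \sigma\ge\gamma,\qquad d(\F h(t),\F e(t))<\eps.
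\end{equation}

\paragraph{Step 3: a bound on the oscillation.}
We claim that
\begin{equation}\label{eq:osc}
  \osc^\eta_t(\eta\sigma)\le2\eps\qquad\text{for all }\eta\in(0,1).
\end{equation}
Let $g_0,g_1\colon X\to\I^S$ be maps such that~$g_0$ is $(1-\eta)$-Lipschitz and $d(g_0,g_1)\le\eta\sigma$. Extend them along~$e$ to maps $\bar g_0,\bar g_1$ on~$Q$ with the same Lipschitz bounds. Apply Lemma~\ref{lem:clip} on~$Q$ with $w=\eta\,d(-,K)$. The resulting map~$g'$ agrees with~$\bar g_0$ on~$K$, where~$w$ vanishes. It agrees with~$\bar g_1$ on $e[X]$, where $d(\bar g_0,\bar g_1)\le w$. Thus $g'\cdot h=\bar g_0\cdot h$ and $g'\cdot e=g_1$. Applying $\F\bar g_0$ and $\F g'$ to~\eqref{eq:off}, we see that $\F g_0(t)$ and $\F g_1(t)$ are both within~$\eps$ of $\F(\bar g_0\cdot h)(t)$. This proves~\eqref{eq:osc}.

\paragraph{Step 4: condition~(b) of Lemma~\ref{lem:criterion}.}
Choose a finite set $P\subseteq K$ such that every point of~$K$ is within~$\gamma$ of~$P$. For $p\in P$ choose $a_p\in X$ with $d(e(a_p),p)\le d(p,e[X])+\gamma$, and let $A=\{a_p:p\in P\}$. Given $x\in X$, there is $p\in P$ with $d(e(x),p)\le\sigma(x)+\gamma$. Then
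\[
  d(x,A)\le d(e(x),p)+d(p,e(a_p))\le2d(e(x),p)+\gamma\le2\sigma(x)+3\gamma.
\]
As $\gamma\le\sigma$, we get $\gamma+d(-,A)\le6\sigma$. So $w^\eta_{A,\delta}\le\eta\sigma$ for $\delta=\eta\gamma/6$, and~\eqref{eq:osc} gives $\osc^\eta_t(w^\eta_{A,\delta})\le2\eps$.

\paragraph{Step 5: condition~(a) of Lemma~\ref{lem:criterion}.}
Put $\delta=(1-c)\gamma$, and let $g_0,g_1$ be maps out of~$X$ with $d(g_0,g_1)\le\delta$. Since~$\F$ preserves isometries, we may assume that their codomain is a cube. Extend them along~$e$ to $\bar g_0,\bar g_1$. By Lemma~\ref{lem:clip} with $\eta=0$ and $w=\delta$, we may arrange that $d(\bar g_0,\bar g_1)\le\delta$ on all of~$Q$.

The maps $\bar g_0\cdot h$ and $\bar g_1\cdot h$ are $c$-Lipschitz and differ by at most $\delta\le(1-c)\sigma$. By~\eqref{eq:osc} with $\eta=1-c$, the elements $\F(\bar g_0\cdot h)(t)$ and $\F(\bar g_1\cdot h)(t)$ are within~$2\eps$ of each other. By~\eqref{eq:off}, each $\F(\bar g_i\cdot h)(t)$ is within~$\eps$ of $\F g_i(t)$. Hence $\osc_t(\delta)\le4\eps$.

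\medskip
Since $\eps\in(0,r)$ was arbitrary, Lemma~\ref{lem:criterion} shows that~$t$ is tight. This proves~(\ref{m:tight}), and hence the theorem.

In Corollary~\ref{cor:largest}, each of the listed constructions preserves both density-boundedness and preservation of isometries, directly from the definitions. The members of the class have characteristic logics by Corollary~\ref{cor:hm}. Every member of another class with the stated properties satisfies~(\ref{m:all}), and therefore~(\ref{m:size}). \qed

\subsection{Proof of Proposition~\ref{prop:groups}}

We first show that $d(\F f(t),\F g(t))=0$ for all maps $f,g\colon X\to Y$ and all $t\in\bF X$. As before, we may assume that~$Y$ is a cube. For $n\ge1$ put $f_i=(1-\frac in)f+\frac in\,g$. Let $\iota_0,\dots,\iota_{2n}$ be the injections into a coproduct of $2n+1$ copies of~$X$, and use the group structure to form
\[
  u=\F\iota_0(t)+\sum_{i=1}^n\bigl(\F\iota_{2i}(t)-\F\iota_{2i-1}(t)\bigr).
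\]
Define maps $h,h'$ from the coproduct to~$Y$ by
\[
  h\cdot\iota_{2i}=h'\cdot\iota_{2i}=f_i,\qquad h\cdot\iota_{2i-1}=f_i,\qquad h'\cdot\iota_{2i-1}=f_{i-1}.
\]
Then $\F h(u)=\F f(t)$ by cancellation, and $\F h'(u)=\F g(t)$ by telescoping. Since $d(h,h')\le1/n$, local non-expansiveness gives $d(\F f(t),\F g(t))\le1/n$, for every~$n$.

Now take~$f$ to be the identity and~$g$ constant, and write $!\colon X\to1$ for the unique map. It follows that $d(s,t)=d(\F!(s),\F!(t))$ in $\bF X$, whatever the distance on~$X$ is. So~$\alpha$ is non-expansive for the distance $d'(x,y)=d(\F!(\alpha(x)),\F!(\alpha(y)))$ on~$X$. The identity function is then a coalgebra morphism from the discrete coalgebra to $((X,d'),\alpha)$, whence $\bd\le d'$. \qed

\subsection{Proof of Theorem~\ref{thm:lifting}}

Any $s,t\in\F X$ come from a common non-empty finite subset $A\subseteq X$. The event in~\eqref{eq:lifting} depends only on the restriction of $\rho_\tau\cdot f$ to~$A$, so it is a finite union of boxes and has a probability. Equation~\eqref{eq:lifting} is a supremum of pseudometrics bounded by~$1$. Precomposing the maps~$f$ shows that~$\bF$ is a functor, and the extension property shows that it preserves isometries.

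\paragraph{Tightness.}
Let~$t$ come from~$A$, and let $g,g'\colon X\to Y$ and $f\colon Y\to\I$. The functions $\rho_\tau\cdot f\cdot g$ and $\rho_\tau\cdot f\cdot g'$ agree on~$A$ unless some~$\tau_i$ lies between $f(g(a))$ and $f(g'(a))$ for some $a\in A$. This has probability at most $m\sum_{a\in A}d(g(a),g'(a))$. Hence
\[
  d(\F g(t),\F g'(t))\le\sum_{a\in A}d(g(a),g'(a)),
\]
and~$t$ is tight.

\paragraph{The logic.}
By~\eqref{eq:lifting}, we have $d(s,t)=\sup_{f\colon X\to\I}d(\F f(s),\F f(t))$. The unary predicate liftings with $\hat\lambda=d(-,u)$, for $u\in\bF\I$, attain each term of this supremum. So~$\bF$ is $\Lambda$-Kantorovich for the set~$\Lambda$ of all unary predicate liftings. These are continuous by tightness, and $\calL(\Lambda)$ is characteristic by Theorem~\ref{thm:hm}.

\paragraph{Distance zero.}
We first show that~$\bF$ sends metric spaces to metric spaces. Let~$X$ be a metric space, and let $s\ne t$ come from~$A$. Any injection of~$A$ into a sufficiently short subinterval of~$\I$ is non-expansive, and extends to a map $f\colon X\to\I$. For $m=|A|$, the function $\rho_\tau\cdot f$ is injective on~$A$ with positive probability. Set functors preserve injections with non-empty domain, so in that event $\F(\rho_\tau\cdot f)$ separates~$s$ and~$t$. Hence $d(s,t)>0$.

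Now let $(X,\alpha)$ be an $\F$-coalgebra. Morphisms of $\F$-coalgebras are non-expansive for the discrete distances, so behaviourally equivalent states have behavioural distance~$0$. Conversely, by Lemma~\ref{lem:local}, $\alpha$ is non-expansive as a function $L\to\bF L$, where $L=(X,\bd)$. Let $\pi\colon L\to L'$ identify points at distance~$0$. Then $\F\pi\cdot\alpha$ is a non-expansive map into the metric space $\bF L'$, so it factors through~$\pi$. This makes~$\pi$ a morphism of $\F$-coalgebras, and it identifies all states at behavioural distance~$0$. \qed

\end{document}
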